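# Complete Moduli Stabilisation from a Central Charge Deficit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arshad, Lambert and Recknagel proposed to stabilise type II strings by compactifying on an exact CFT with $c=9+\epsilon$ and balancing the deficit against a space-filling D-brane. We show that their GSO projection is not modular invariant, and that every consistent completion of their main examples has a tachyon. We then construct a modular invariant background in which the mechanism works and also removes the axion and the brane moduli. The internal CFT is a rational asymmetric orbifold with $\epsilon=-1/287$. We prove that it has no tachyons, no moduli and no massless Ramond–Ramond fields, and that it admits an uncharged brane without open string tachyons. At leading order the result is an $AdS_4$ vacuum with $L^2=7749\,\alpha'$ and string coupling $0.062$, whose only massless boson is the graviton. We also give tachyon-free backgrounds with $\epsilon\to0^-$ and with $\epsilon=1/301$.

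## 1 Introduction

String compactifications usually come with massless scalars, and giving all of them a mass is a long-standing problem. Most solutions use fluxes and an effective supergravity description [2]. Recent examples include parametrically scale-separated $AdS_4$ vacua of M-theory [3] and isolated Minkowski vacua of non-geometric type IIB models [4]. Exact worldsheet constructions can eliminate the internal moduli [5], but in critical string theory they leave the dilaton and its axion without a tree-level potential.

A central charge deficit supplies such a potential [6], and it has been combined with orientifolds and fluxes in [7]. Arshad, Lambert and Recknagel [1] made a particularly economical proposal. They took a product of $N=2$ minimal models with $c=9+\epsilon$ and small negative $\epsilon$, and added a D-brane to obtain an $AdS_4$ minimum. They reported examples with $|\epsilon|\approx1.8\times10^{-6}$ and no tachyons or moduli. The axion was left to non-perturbative effects, and the open strings were not analysed.

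We will see that these examples are not consistent string backgrounds as they stand, and that making them consistent brings back a tachyon. Our main result is a background which avoids this problem and has the following properties.

- It is modular invariant, with a unitary rational internal CFT of central charge $9-1/287$.
- It has no closed string tachyon. The massless closed string bosons are the graviton, the dilaton, the two-form and two vectors.
- It admits a space-filling brane with no tachyon and no Ramond–Ramond (RR) charge. The massless bosons on the brane are one vector and two Goldstone scalars.
- In the resulting $AdS_4$ vacuum, all these fields except the graviton are massive. Every other boson has $m^2L^2\ge108$, and massive spin-two fields have $mL>38$.

The first three statements are exact results about the CFT. The fourth holds to the order used in [1], which combines the sphere spectrum with the disc action of the massless fields. To our knowledge this is the first consistent four-dimensional realisation of the proposal, and it needs no non-perturbative input.

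Several ingredients are known. The dilaton potential is that of [1]. Repairing the GSO projection with a free boson is the method of non-critical superstrings [8], and our parent theory is built as in Yamaguchi's models [9]. Orbifolds by the mirror automorphism were studied in [10], and removing moduli by an asymmetric orbifold is the idea behind [5]. The two-form becomes massive by the Cremmer–Scherk mechanism [11]. What is new is the obstruction, the orbifold and its brane, and the proof of their spectra.

Section 2 derives the vacuum from the effective action. Section 3 fixes the mass formulas and proves the obstruction. Section 4 constructs the internal CFT and the brane, and section 5 determines their light fields. Section 6 contains our conclusions. The appendix bounds the weights in the twisted sectors.

## 2 Central Charge Deficit and the Brane Effective Action

Let $\epsilon<0$ and set $\kappa=-2\epsilon/3\alpha'$. We will show in section 5 that the massless closed string bosons are $g_{\mu\nu}$, $b_{\mu\nu}$, $\phi$ and two vectors $C^a_\mu$ associated with right-moving currents. The brane adds a vector $A_\mu$ and two scalars $y^a$. The sphere action and the Dirac–Born–Infeld action, expanded to quadratic order in the gauge fields, give

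$$
S=\frac1{2\pi\alpha'}\int d^4x\sqrt{-g}\,\Big[e^{-2\phi}\Big(R+4(\partial\phi)^2-\tfrac1{12}H^2-\tfrac14F^a_{\mu\nu}F^{a\mu\nu}+\kappa\Big)
-Te^{-\phi}\Big(1+\tfrac14\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}+\tfrac14(C^a+\partial y^a)^2\Big)\Big].
\tag{2.1}
$$

Here $H=db$, $F^a=dC^a$ and $\mathcal F=b+2\pi\alpha'dA$.

The last coefficient is fixed as follows. A brane localised on a circle couples to the canonically normalised Kaluza–Klein vector $K$ through $\frac12(K+\partial y)^2$. The vector $K$ is the sum of the left- and right-moving vectors divided by $\sqrt2$. Our orbifold removes the left-moving one, so $K=C/\sqrt2$, and we have rescaled $y$ accordingly.

Write $\phi=\phi_0+\delta$ and pass to the Einstein metric $\tilde g=e^{-2\delta}g$. The scalar part of the Lagrangian is proportional to $\tilde R-2(\partial\delta)^2-V$, where

$$
V=-\kappa\,e^{2\delta}+Te^{\phi_0}e^{3\delta}.
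$$

This is the potential of [1]. It is stationary at $\delta=0$ when $Te^{\phi_0}=2\kappa/3$. There $V=-\kappa/3=-6/L^2$ and $V''=2\kappa$, so

$$
L^2=\frac{27\alpha'}{|\epsilon|},\qquad e^{\phi_0}=\frac{4|\epsilon|}{9\alpha'T},\qquad m_\phi^2=\frac{V''}4=\frac9{L^2}.
\tag{2.2}
$$

The remaining brane terms in (2.1) are mass terms. The gauge symmetry of $b$ removes $A$, and that of $C^a$ removes $y^a$. In this gauge we read off

$$
m_b^2=Te^{\phi_0}=\frac{12}{L^2},\qquad m_C^2=\tfrac12Te^{\phi_0}=\frac6{L^2}.
\tag{2.3}
$$

Thus the axion, which is dual to $b$, becomes one polarisation of a massive two-form. No massless scalar remains.

The tension is determined by the annulus amplitude. Let $\Sigma$ be the coefficient of the closed string vacuum character in that amplitude. Then $T\propto\sqrt\Sigma$, with a universal constant [12]. A D3-brane on six self-dual circles has $\Sigma=1/8$ and, in the normalisation (2.1), $T=1/4\pi^2\alpha'$. Hence

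$$
T=\frac{\sqrt{8\Sigma}}{4\pi^2\alpha'}.
\tag{2.4}
$$

## 3 The external sector and the GSO projection

As in [1], we compute spectra with an external linear dilaton theory of central charge $6-\epsilon$. Its torus partition function is that of flat space.

Let $h$ be the chiral weight of a light-cone state, including the transverse oscillators. We define

$$
x=h-\tfrac12\quad(\text{NS}),\qquad x=h-\tfrac{12+\epsilon}{24}\quad(\text{R}).
$$

The string-frame mass is $\alpha'm^2=4x$ for closed strings and $\alpha'm^2=x$ for open strings. The Ramond expression is the square of the supercurrent zero mode, so it measures the Dirac mass.

The $N=2$ minimal model at level $k=n-2$ has $c=3-6/n$. Its sectors are labelled by $(l,m,s)$, with $0\le l\le k$, $m$ defined mod $2n$, $s$ defined mod $4$ and $l+m+s$ even. We identify $(l,m,s)\sim(k-l,m+n,s+2)$. The weights and charges are

$$
h\equiv\frac{l(l+2)-m^2}{4n}+\frac{s^2}8 \pmod 1,\qquad q\equiv\frac mn-\frac s2\pmod 2 .
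$$

These are equalities for $|m-s|\le l$, with $s=-1,0,1,2$.

To discuss modular invariance we use the bosonic string map [13]. It replaces the $SO(d)_1$ of the free fermions by $SO(d+8)_1\times(E_8)_1$, exchanges the scalar and vector characters $o$ and $v$, and reverses the sign of the spinor characters. A type II partition function then becomes an ordinary modular invariant: a non-negative integer matrix $M$ that commutes with the modular matrices $\mathsf S$ and $\mathsf T$.

### 3.1 Integer charges

The projection of [1] keeps only states of odd total $U(1)$ charge. These are local with respect to the spectral flow current $J$. If every left-moving label in $M$ has this property, then $M=\mathsf SM\mathsf S^{-1}$ implies $M_{Ja,b}=M_{a,b}$. So $J$ is paired with the vacuum and must have integer weight.

Its weight is $\frac58+\frac{9+\epsilon}{24}=1+\frac{\epsilon}{24}$. The projection is therefore incompatible with modular invariance for every small non-zero $\epsilon$.

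### 3.2 An unavoidable tachyon

Another modular invariant might be expected to do the job. Suppose, however, that one factor has $n=3$ and that no other $n_i$ is divisible by 3. This covers $(1,5,41,1803)$ and $(1,5,41,1805)$, and ten of the twelve models whose spectra are tabulated in [1]. We claim that *every modular invariant of such a product that preserves worldsheet supersymmetry contains a tachyon.*

The twelve sectors of the $n=3$ model form a group $\mathbb Z_3\times\mathbb Z_4$, generated by $(0,2,0)$ and $(0,3,1)$. The two generators are mutually local. Hence, dropping the overall phase of $\mathsf T$,

$$
\mathsf S=\mathsf S_3\otimes\mathsf S',\qquad \mathsf T=\mathsf T_3\otimes\mathsf T',\qquad \mathsf T_3=\mathrm{diag}(1,e^{-2\pi i/3},e^{-2\pi i/3}).
$$

Here $\mathsf S_3$ is the Fourier matrix of $\mathbb Z_3$, and the order of $\mathsf T'$ is prime to 3.

A suitable power of $\mathsf T$ equals $\mathsf T_3\otimes1$. So $M$ commutes with the projector $P$ onto the trivial element of $\mathbb Z_3$. It then also commutes with $\mathsf SP\mathsf S^{-1}=\frac13E\otimes1$, where $E$ is the $3\times3$ matrix of ones.

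Write $M$ in blocks $M_{rr'}$ with $r,r'\in\mathbb Z_3$. Commuting with $P$ gives $M_{r0}=M_{0r}=0$ for $r\ne0$. The $(1,0)$ block of $ME=EM$ then reads

$$
M_{11}+M_{12}=M_{00}.
$$

The graviton lies in $M_{00}$. It therefore has a partner that differs from it only by the labels $(0,2,0)$ on the left and $(0,\pm2,0)$ on the right.

Worldsheet supersymmetry allows us to trade the external vector label for $s\to s+2$ on each side. This gives the scalar with labels $(0,2,2)$ and $(0,\pm2,2)$, and the vacuum in all other factors. It is a primary with $h=\bar h=1/6$, so $\alpha'm^2=-4/3$. This proves the claim.

## 4 The internal sector: a dihedral orbifold

### 4.1 The parent theory

The spin of the spectral flow current can be corrected by a free boson [8,9]. We take three minimal models with $(n_1,n_2,n_3)=(3,7,41)$, which satisfy

$$
\frac13+\frac17+\frac1{41}=\frac12+\frac1{1722}.
\tag{4.1}
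$$

We add two free superfields $(Y,\psi_Y)$ and $(Z,\psi_Z)$. The total central charge is $9-1/287$.

The boson $Y$ has chiral momenta $t\in\frac12\mathbb Z$ with weight $t^2/1722$, and its rational sectors are labelled by $t$ mod 1722. The boson $Z$ is at the self-dual radius. It forms a separate $SU(2)_1$ theory, with momenta $j\in\frac12\mathbb Z$ and weight $j^2$. The fermions $\psi_Y,\psi_Z$ and the two transverse fermions form $SO(4)_1$.

Consider the simple currents

$$
J_0=\big(\text{spinor};\,(0,1,1)^3;\,t=\tfrac12\big),\qquad J_i=\big(v;\,(0,0,2)_i;\,t=0\big),\quad i=1,2,3 .
$$

By (4.1), the weight of $J_0$ is

$$
\frac14+\sum_i\Big(\frac18-\frac1{4n_i}\Big)+\frac1{6888}=\frac12 .
$$

After the bosonic string map all four currents have integer weight. They are mutually local, since the monodromy of $J_0$ with $J_i$ is $\frac12+\frac12$. They generate a group $\mathcal G\cong\mathbb Z_{3444}\times\mathbb Z_2^3$, and we extend the chiral algebra by it [14].

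All levels are odd, so every minimal model sector has a unique representative with $l$ even. The modular data then factorise into an even-$l$ $SU(2)$ part and an abelian part. Leaving $Z$ aside, the abelian labels form a group of order

$$
4\cdot\prod_i4n_i\cdot3444=(8\cdot3444)^2=|\mathcal G|^2 .
$$

The extension therefore absorbs them completely. Its 60 sectors are labelled by triples $\lambda=(l_1,l_2,l_3)$ of even integers, and

$$
\mathsf S_{\lambda\lambda'}=\prod_i\frac2{\sqrt{n_i}}\sin\frac{\pi(l_i+1)(l_i'+1)}{n_i}.
\tag{4.2}
$$

The parent theory is the diagonal invariant $\sum_\lambda|\chi_\lambda|^2$, multiplied by the partition functions of $Z$ and the transverse bosons.

Locality with respect to $J_0$ is the GSO projection. Let $q$ be the total minimal model charge and $F$ the number of free fermion oscillators. In the NS sector the projection reads

$$
F+q-\frac t{861}\in2\mathbb Z+1 .
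\tag{4.3}
$$

Since $861q$ is an integer, $t\in\mathbb Z$ in the NS sector. The Ramond sector is reached by applying $J_0$, so there $t\in\mathbb Z+\frac12$.

### 4.2 The orbifold

The parent theory has four moduli, the bilinears in $\psi_Y,\psi_Z$ and their right-moving partners. It also has RR fields with $m^2\sim1/L^2$, which a brane would source strongly. We remove both with two symmetries.

The first acts on the left-moving momenta:

$$
\sigma=\exp\frac{2\pi i\,(2t+8j)}{11}.
$$

The second is $\rho=\theta\cdot e^{i\pi\bar j}$. Here $\theta$ acts only on the left. It conjugates the $U(1)$ charge and exchanges $G^\pm$ in each minimal model, and it reverses $Y,Z,\psi_Y,\psi_Z$. Both symmetries preserve the $N=1$ supercurrents.

A one-sided conjugation is not a symmetry of a general Gepner model [10], but it is one here. It inverts every element of $\mathcal G$, so it lifts to the extended algebra. In the coset description it is an inner rotation by $\pi$ of each $SU(2)$, combined with a reflection of the abelian factors. The abelian labels have been absorbed, so left- and right-movers are correlated only through $\lambda$, which $\theta$ preserves. On $Z$ it is a rotation by $\pi$ in $SU(2)_1$.

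Next we check that $\rho^2=1$. The square of $\theta$ is trivial on the $J_i$. After the bosonic string map, $J_0^{\pm1}$ and $J_0^{\pm2}$ have weight one. They enlarge $SO(12)\times U(1)$ to $E_7$, whose adjoint decomposes under $SO(12)\times SU(2)$ as

$$
\mathbf{133}=(\mathbf{66},\mathbf1)+(\mathbf1,\mathbf3)+(\mathbf{32},\mathbf2).
$$

The map $\theta$ rotates one plane of $SO(12)$ by $\pi$ and acts as a rotation by $\pi$ in $SU(2)$. Its square gives $(-1)(-1)=1$ on $(\mathbf{32},\mathbf2)$, and hence on $J_0$.

So $\theta^2$ can only multiply each sector $\lambda$ by a phase compatible with fusion. At odd level $k\ge3$ the even-$l$ fusion ring is generated by $l=2$, which occurs in its own square, so these phases are trivial. On $SU(2)_1$ we have $\rho^2=(-1)^{2j+2\bar j}=1$.

Clearly $\sigma^{11}=1$ and $\rho\sigma\rho^{-1}=\sigma^{-1}$. The two symmetries therefore generate the dihedral group $G$ of order 22.

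The obstruction to orbifolding by $G$ is a class in $H^3(G,U(1))$. It vanishes if it vanishes on the Sylow subgroups $\mathbb Z_{11}$ and $\mathbb Z_2$. For a cyclic group $\mathbb Z_N$ this is level matching: twisted states must have $h-\bar h\in\frac1N\mathbb Z$ [15].

The sector twisted by $\sigma^w$ is obtained by shifting the left-moving momenta,

$$
t\to t+\frac{1722\,w}{11},\qquad j\to j+\frac{4w}{11}.
\tag{4.4}
$$

For $w=1$ the shift has weight $(1722+16)/121=158/11$, so $\sigma$ is level matched.

In the $\rho$-twisted sector, the left-moving minimal models are in twisted $N=2$ representations. Their ground state weights are [16]

$$
h=\frac c{24}+\frac{(n-2l-2)^2}{16n}=\frac{n-2}{16}+\frac{l(l+2)}{4n}-\frac l4 .
\tag{4.5}
$$

We may again take $l$ even, and excitations add half-integers. Each of $Y,Z,\psi_Y,\psi_Z$ contributes $1/16$ on the left, and the shift of $Z$ contributes $1/16$ on the right. Modulo $\frac12$,

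$$
h-\bar h\equiv\frac{1+5+39}{16}+\frac4{16}-\frac1{16}+f=3+f .
$$

The term $f$ collects the contributions $l(l+2)/4n$ from both sides, so it has odd denominator. For any symmetry of order two, $h-\bar h\in\frac14\mathbb Z$. Thus $f$ is an integer and $\rho$ is level matched.

The orbifold by $G$ is therefore modular invariant. This is our internal theory.

### 4.3 The brane

Let $\mathcal B$ be the space-filling Cardy brane of the parent theory that carries the vacuum label [17]. Our brane is the sum of its 22 images under $G$. Its open strings are

$$
\bigoplus_{\gamma\in G}\mathcal H(\mathcal B,\gamma\mathcal B),
$$

where $\mathcal H(\mathcal B,\gamma\mathcal B)$ is the $\gamma$-twisted vacuum sector.

Each term contributes $\mathsf S_{00}/\sqrt2$ to $\Sigma$, the factor $1/\sqrt2$ coming from $Z$. From (4.2) and (2.4),

$$
\Sigma=\frac{22}{\sqrt2}\prod_i\frac2{\sqrt{n_i}}\sin\frac\pi{n_i}\approx0.1220,\qquad T\approx\frac{0.0250}{\alpha'}.
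\tag{4.6}
$$

A space-filling brane must also have vanishing torsion charge [18]. The charge $[\mathcal B]$ is unchanged under the continuous family of left-moving rotations $e^{2\pi i\beta t}$.

- At $\beta=1$ the rotation acts as $-1$ on the left-moving Ramond sector. It turns $\mathcal B$ into its antibrane, so $2[\mathcal B]=0$.
- At $\beta=2/3$ it is the $\mathbb Z_3$ phase symmetry of the first minimal model, because $m_1\equiv2t$ mod 3. This permutes the three $l=0$ branes of that model, whose charges sum to zero [19]. So $3[\mathcal B]=0$.

Hence $[\mathcal B]=0$, and the same holds for the sum of its images.

## 5 Spectra of light fields, and further examples

### 5.1 Closed strings

The orbifold acts on the right-movers only by a shift of $Z$. One bound on the parent theory will therefore control every sector.

Consider a GSO-projected chiral NS state of the parent theory, ignoring $Z$, which can only add weight. We claim that *either it is one of the four free fermions acting on the vacuum, with $x=0$, or it has $x\ge1/287$.*

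If $F\ge2$, then $x\ge\frac12$.

If $F=1$, then $q-t/861$ is even. The only minimal model states of weight below $2/41$ are the vacuum and the chiral or antichiral primaries with $l_3=1,2,3$. The latter have $|q|=l_3/41$, which forces $|t|\ge21$ and $t^2/1722>\frac14$. The vacuum forces $t\in1722\,\mathbb Z$. So either $x=0$, with the fermion acting on the vacuum, or $x\ge2/41$.

If $F=0$, then $q-t/861$ is odd, and by conjugation we may take it to be positive. Let $\eta=h_{\rm MM}-q/2$, where $h_{\rm MM}$ is the minimal model weight. Unitarity gives $\eta\ge0$, with equality exactly for chiral primaries. In the $i$-th factor $h-q/2$ is a multiple of $1/n_i$, so otherwise $\eta\ge1/41$. We obtain

$$
x\ \ge\ \eta+\frac q2+\frac{t^2}{1722}-\frac12\ \ge\ \eta+\frac{t(t+1)}{1722}\ \ge\ 0 ,
\tag{5.1}
$$

because $t$ is an integer. If the odd integer is at least 3, then $x\ge1$.

It remains to consider chiral primaries with $q=1+t/861$. They satisfy

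$$
287\,l_1+123\,l_2+21\,l_3=861+t,\qquad 0\le l_i\le n_i-2 .
$$

Reducing modulo each $n_i$ gives $l_i\equiv2t$. The values $t=1$ and $t=-2$ would need $l_1=2$, which is out of range. The values $t=0$ and $t=-1$ give $l=(0,0,0)$ and $l=(1,5,39)$, for which the left-hand side is 0 and 1721. Neither solves the equation. Thus $t(t+1)\ge6$ and $x\ge1/287$, which proves the claim.

In the Ramond sector $t$ is half-integral, so $x\ge t^2/1722>0$. It follows that *the orbifold has no tachyons and no massless RR fields.*

We can now list the massless NS–NS states. In sectors twisted by a reflection, the right-moving shift adds at least $1/16$ to $x$, so these sectors contain none. In the other sectors, a massless state has a right-moving free fermion acting on the vacuum. Its left-moving part lies in the vacuum sector, possibly twisted by $\sigma^w$.

The appendix shows that the twisted vacuum sectors have $h>\frac12$. In the untwisted one, $\rho$ removes $\psi_Y$ and $\psi_Z$. The surviving states are

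$$
\psi^\mu\bar\psi^\nu,\qquad \psi^\mu\bar\psi_Y,\qquad \psi^\mu\bar\psi_Z .
$$

These are precisely the closed string fields in (2.1). In particular, the internal CFT has no moduli.

We will need three further bounds.

- **Massive spin two.** Such a state either contains $\psi^\mu\bar\psi^\nu$ or has $x\ge\frac12$. The $F=1$ case above gives $x\ge2/41$.
- **Untwisted massive states.** A non-zero $j$ costs at least $\frac14$. For $j=0$, invariance under $\sigma$ requires $2t\equiv0$ mod 11. Applying the same bounds on the left gives $x\ge1/41$ in the NS–NS sector and $x\ge121/6888$ in the RR sector.
- **Twisted RR states.** Reflection sectors have $x\ge1/16$. In a $\sigma^w$ sector, either $\bar j$ is half-integral and $x\ge\frac14$, or the left-moving momentum lies in $\mathbb Z+4w/11$ and $x\ge1/121$.

### 5.2 Open strings

The strings in $\mathcal H(\mathcal B,\mathcal B)$ lie in the vacuum sector, whose GSO-projected NS weights are in $\mathbb Z+\frac12$. By section 5.1 none is tachyonic, and the only massless ones are $\psi^\mu,\psi_Y,\psi_Z$.

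These are the fields $A_\mu$ and $y^a$. The two scalars move the brane along the orbits of the two right-moving $U(1)$ symmetries, so they are the Goldstone fields of (2.1).

For $\gamma\ne1$ the appendix shows that every NS state has $x>1/33$. The brane is therefore perturbatively stable. It has no massless RR tadpole, since there is no massless RR field.

### 5.3 The vacuum

Inserting $\epsilon=-1/287$ and (4.6) into (2.2) gives

$$
L^2=7749\,\alpha',\qquad e^{\phi_0}\approx0.062 .
$$

The bosonic spectrum follows from (2.2), (2.3) and the bounds above.

| Field | $m^2L^2$ |
|---|---|
| graviton | $0$ |
| two vectors | $6$ |
| dilaton | $9$ |
| two-form, containing the axion | $12$ |
| all other NS–NS fields | $\ge108$ |
| all other open string bosons | $\ge234$ |
| RR fields | $\ge256$ |
| massive spin-two fields | $\ge1512$ |

The accuracy of this description is governed by a few small numbers. Curvature corrections are of order $\alpha'/L^2\approx1.3\times10^{-4}$, and higher string loops are suppressed by powers of $e^{\phi_0}$.

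The torus vacuum amplitude of the CFT vanishes. The right-moving current $J_0$ and its conjugate are fermions of weight $\frac12$ that are periodic in every physical sector. Their zero modes pair bosons with fermions at each level.

The brane also perturbs the massive fields, with a strength set by $Te^{\phi_0}/m^2=12/(mL)^2$. It gives tadpoles only to untwisted fields. By section 5.1 these have $m^2L^2>544$, so the ratio is at most about $0.02$. The lightest massive fields are twisted and receive only mass corrections, for which the ratio is at most $1/9$.

We have not computed the coefficients of these corrections. The control is thus numerical, and there is no parameter with which to improve it.

### 5.4 Other values of $\epsilon$

Consistent backgrounds without tachyons or moduli also exist for arbitrarily small negative $\epsilon$. Take two $N=1$ $SU(2)$ WZW models of total level $k$, so that $\epsilon=-12/k$. Impose the standard GSO projection on the eight free fermions. Then orbifold by the quaternion group $Q_8$, acting diagonally on the left. The anomaly is $2k$ mod 8, so we may take $k=8,12,16,\dots$

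The right-movers are untouched. Their only NS states with $x\le0$ are the free fermions acting on the vacuum, and their Ramond states have $x\ge1/2k$. On the left, $Q_8$ fixes none of the six internal fermions. The twisted vacuum sectors have $h\ge k/8$ for elements of order four and $h\ge(k-2)/2$ for the central element. So there are no tachyons, moduli or massless RR fields. We do not claim a controlled $AdS_4$ vacuum in this family, because its Kaluza–Klein masses are of order $1/L$.

Positive $\epsilon$ is possible too. For $(n_i)=(3,7,43)$ we have $\sum_i1/n_i=\frac12-\frac1{1806}$, and with $Y$ and $Z$ included, $\epsilon=1/301$. Give $Y$ the weights $t^2/1806$. Now attach the *right*-moving momentum $\bar t=\frac12$ to the left-moving current $J_0$, and vice versa. The current again has spin $h-\bar h=\frac12$, and the counting that led to (4.2) is unchanged. Pairing the two blocks diagonally therefore gives a modular invariant.

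The NS projection becomes $F+q+\bar t/903\in2\mathbb Z+1$, together with its right-moving counterpart. A physical state with a free fermion on either side has $h=\bar h\ge\frac12$. Otherwise, adding the two chiral bounds as in (5.1) gives

$$
h+\bar h\ \ge\ 1+\frac{|t|(|t|-1)+|\bar t|(|\bar t|-1)}{1806}\ \ge\ 1 .
$$

This slightly supercritical type II string is therefore tachyon-free. It retains the moduli of $Y$ and $Z$.

## 6 Conclusions and Open Problems

The integer-charge projection of [1] cannot be imposed when $\epsilon$ is small and non-zero, and the main examples of that paper are tachyonic in any consistent form. The underlying proposal nevertheless works. A free boson repairs the projection, and the integrality of its momentum excludes tachyons through (5.1). A dihedral orbifold then removes the moduli and the light RR fields. A single uncharged brane fixes the dilaton, and the gauge symmetries it breaks absorb the axion and the brane's own moduli.

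The price is a deficit of $1/287$, much larger than the values quoted in [1], and a separation of scales that is finite, unlike that of [3]. It would be interesting to know whether the ratio of the gap to $|\epsilon|$ can be made arbitrarily large for $c$ near 9.

The disc two-point functions of the lightest twisted fields are computable in principle, and they would make the estimates of section 5.3 quantitative. Since the brane carries no charge, we expect the vacuum to decay non-perturbatively, and its lifetime remains to be found. Finally, an orientifold of the $\epsilon>0$ background would be a natural place to look for positive vacuum energy along the lines of [7].

## Appendix A Weights in the twisted vacuum sectors

**Reflections.** Every $n_i$ is odd, so (4.5) gives $h_i\ge c_i/24+1/16n_i$. In the open string NS sector, each of $Y,Z,\psi_Y,\psi_Z$ adds at least $1/16$. Using (4.1),

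$$
h\ \ge\ \frac{6-1/287}{24}+\frac1{16}\Big(\frac12+\frac1{1722}\Big)+\frac14=\frac12+\frac1{32}-\frac3{27552}\ >\ \frac12+\frac1{33}.
$$

**Rotations.** An NS state of the untwisted vacuum sector has integer momenta $t$ and $j$. Its minimal model labels are $(0,2t,s_i)$ with $s_i=0$ or 2.

Let $r_i$ be the distance from $t$ to the nearest multiple of $n_i$. If $r_i=0$, the lowest weight in the $i$-th factor is zero. Otherwise the field identification shows that it is

$$
r_i-\frac{r_i^2}{n_i}-\frac12 .
$$

For $r_i=1$ this equals $\frac16$, $\frac5{14}$ and $\frac{39}{82}$ in the three factors. For $r_i\ge2$ it is at least $\frac{13}{14}$. Any two non-zero contributions add up to more than $\frac12$. A state with $h\le\frac12$ must therefore have $t\equiv0,\pm287,\pm246$ or $\pm42$ mod 861.

Now twist by $\sigma^w$ with $w\not\equiv0$ mod 11, and put $u=11t+1722w$. By (4.4),

$$
h\ \ge\ h_{\rm MM}+\frac{u^2}{208362}+\Big(j+\frac{4w}{11}\Big)^2 .
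$$

We have $u\equiv11t$ mod 861 and $u\equiv6w$ mod 11. In particular $u\neq0$, and $4w\equiv-3u$ mod 11. The four cases are as follows.

| $t$ mod 861 | $h_{\rm MM}\ge$ | $u$ mod 861 | bound on $h$ |
|---|---|---|---|
| $0$ | $0$ | $0$ | $861^2/208362>3$ |
| $\pm287$ | $1/6$ | $\mp287$ | $1/6+287^2/208362>0.56$ |
| $\pm246$ | $5/14$ | $\pm123$ | $5/14+123^2/208362+(5/11)^2=7/11$ |
| $\pm42$ | $39/82$ | $\mp399$ | $39/82+399^2/208362>1$ |

In the third row we took $u=\pm123$, for which $4w\equiv\pm5$ mod 11. All other values in that row have $|u|\ge738$ and give $h>2$.

Thus $h>\frac12$ in every case. The twisted weights lie in $\frac1{22}\mathbb Z$, so $x\ge1/22$.
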